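# Bounds on the magnetic excitation spectrum of the dimerized Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the excitations of the spin-1/2 Heisenberg chain with couplings $J(1\pm\delta)$ and no frustration. For every $0<\delta\le1$ and every even ring, all excitations cost at least $2\delta J$, and so does each further unit of total spin. In the thermodynamic limit the triplet gap is at most $2J\sqrt{\delta(2+\delta)/3}$. We also bound the staggered susceptibility and the correlation length explicitly, at all temperatures.

## 1. Introduction

The dimerized Heisenberg chain is the basic model of a spin-Peierls compound, and it has been applied to CuGeO$_3$ and NaV$_2$O$_5$. Ladavac *et al* [1] used it to assign the low temperature Raman modes of NaV$_2$O$_5$. They computed the triplet and quintuplet gaps by Monte Carlo, extrapolated in the chain length, and fitted the triplet gap by $\Delta_T=2J\delta^{3/4}$ for $0.01<\delta<1$. The same fit was found in [2]. Field theory predicts $\Delta_T\sim\delta^{2/3}|\ln\delta|^{-1/2}$ as $\delta\to0$ [3]. None of these is a proved bound.

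The model is neither exactly solved nor frustration free, and rigorous results are much less precise. Cluster expansions prove a gap close to the limit of isolated dimers [4]. Aizenman and Nachtergaele [5] mapped the chain to a continuous-time random-cluster model with $q=4$ and showed that exponential decay in that model implies a gap in infinite volume. Exponential decay away from self-duality was proved with parafermionic observables on isoradial graphs [6], and for the continuous-time model in [7]. This route gives a gap for all $\delta\ne0$, with an unspecified constant. Recently the critical exponents of the classical $q=4$ model on the square lattice were determined [8], and computer-assisted gap bounds were obtained for individual chains and ladders [9]. We know of no explicit bound that covers the whole dimerized phase.

In this work we prove

$$2\delta J\;\le\;\Delta_T\;\le\;2J\sqrt{\delta(2+\delta)/3}\;\le\;2J\sqrt\delta\qquad(0<\delta\le1).\tag{1}$$

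The lower bound holds on every finite ring, applies to all excited states, and extends to non-periodic couplings. The upper bound holds for $N\to\infty$. The proofs rest on one identity, which we use in three forms. It states that the Yangian generator of the uniform chain [10] fails to commute with the dimerized Hamiltonian by a multiple of the staggered magnetization. Its geometric form measures the winding of a loop. The idea of using winding to obtain a mass is due to Beffara, Duminil-Copin and Smirnov [6].

## 2. Model

We consider a ring of $N\ge4$ spins 1/2, with $N$ even, and

$$H=\sum_iJ_i\,\vec S_i\cdot\vec S_{i+1},\qquad J_i=J\,(1+(-1)^i\delta).\tag{2}$$

Bond $i$ joins sites $i$ and $i+1$. Even bonds are strong and define the dimers; odd bonds are weak. We write

$$J_s=J(1+\delta),\quad J_w=J(1-\delta),\quad\lambda=J_w/J_s,\quad m=J_s-J_w=2\delta J.$$

Let $E(S)$ be the lowest energy with total spin $S$. Then $\Delta_T=E(1)-E(0)$ and $\Delta_Q=E(2)-E(0)$.

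Multiply each Ising basis state by $-1$ for every down spin on an odd site. Represent the result by the product of variables $x_j$ over the down spins. States become polynomials of degree at most one in each variable, and the monomials are orthonormal. In this representation

$$H=\tfrac14\sum_iJ_i-K,\qquad K=\tfrac12\sum_iJ_ie_i,$$

where $e_i$ is twice the singlet projector on bond $i$. It acts only on $x_i$ and $x_{i+1}$:

$$e_i\,1=e_i\,(x_ix_{i+1})=0,\qquad e_i\,x_i=e_i\,x_{i+1}=x_i+x_{i+1}.\tag{3}$$

We use the Lieb–Mattis theorem [11], valid for any positive $J_i$. In the sector $S^z=S\ge0$, the lowest state $\Psi_S$ is unique, has strictly positive coefficients, and has total spin $S$. Moreover $E(S+1)>E(S)$. We denote the ground state $\Psi_0$ by $\Omega$.

## 3. Excitation spectra

The lower bound does not require periodic couplings.

**Theorem 1.** *Let the couplings $J_i\ge0$ satisfy*

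$$m_j:=(-1)^j(J_j-J_{j-1})\ge m>0\quad\text{for all }j.$$

*Then*

$$E(S+1)-E(S)\ge m\qquad(0\le S<N/2).\tag{4}$$

*The ground state is unique, and every other eigenstate lies at least $m$ above it.*

Here $m_j$ is the difference between the strong and the weak bond at site $j$. For (2) one can take $m=2\delta J$. Setting one weak coupling to zero gives the open chain. Eigenvalues are continuous in the couplings, so in the proof we assume that all $J_i>0$.

### Valence bonds

We use non-crossing valence bonds [12]. Regard the ring as the circle $\mathbb R/N\mathbb Z$. An *arc* $\alpha=[a,b]$ is the closed interval that runs in the positive direction from a site $a$ to a different site $b$. A *pattern* $\pi$ of spin $S$ is a set of $N/2-S$ arcs such that:

- all their endpoints are distinct;
- any two arcs are nested or disjoint;
- none of the $2S$ remaining sites, called *free*, lies in an arc.

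Every arc contains an even number of sites, so its endpoints have opposite parity. We give it the sign $s(\alpha)=(-1)^a$. Thus an arc over one strong bond has sign $+1$, and an arc over one weak bond has sign $-1$. Define

$$p_t(\pi)=\prod_{\alpha=[a,b]\in\pi}\big(x_a+x_b+t\,s(\alpha)\big)=p(\pi)+t\,d(\pi)+O(t^2).$$

Then $p(\pi)$ is a valence bond state with $S^z=S$, and

$$d(\pi)=\sum_{\alpha=[a,b]\in\pi}s(\alpha)\,\frac{p(\pi)}{x_a+x_b}\tag{5}$$

has $S^z=S+1$. We extend $p$ and $d$ linearly to the vector space whose basis is the set of patterns. The states $p(\pi)$ need not be linearly independent.

**Lemma 1.** *There are operators $\hat e_i$ on this vector space, with non-negative matrix elements, such that*

$$p(\hat e_i\pi)=e_i\,p(\pi),\qquad d(\hat e_i\pi)=e_i\,d(\pi)+(-1)^i(\partial_i+\partial_{i+1})\,p(\pi),\tag{6}$$

*where $\partial_j=\partial/\partial x_j$.*

*Proof.* Put $\sigma=(-1)^i$ and $y=x_i+x_{i+1}$. We show that

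$$p_t(\hat e_i\pi)-e_i\,p_t(\pi)=t\sigma(\partial_i+\partial_{i+1})\,p(\pi)+O(t^2),\tag{7}$$

which is equivalent to (6). Arcs with no endpoint at $i$ or $i+1$ are left unchanged. They contribute a common factor, which we omit. There are four cases.

(a) *Both sites are free.* Set $\hat e_i\pi=0$. Both sides of (7) vanish.

(b) *Exactly one site is free.* The other site is joined to some site $k$ by an arc. No larger arc contains this one, since it would also contain the free site. Define $\hat e_i\pi$ by replacing the arc with $[i,i+1]$, so that $k$ becomes free. By (3), $e_ip_t(\pi)=y$, while $p_t(\hat e_i\pi)=y+t\sigma$. Also $(\partial_i+\partial_{i+1})p(\pi)=1$.

(c) *The two sites are the ends of one arc,* either $[i,i+1]$ or $[i+1,i]$. Let $\hat e_i\pi$ be twice the pattern in which this arc is replaced by $[i,i+1]$. Then $e_ip_t(\pi)=2y$ and $p_t(\hat e_i\pi)=2(y+t\sigma)$. Also $(\partial_i+\partial_{i+1})p(\pi)=2$.

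(d) *The two sites belong to different arcs.* Let $i$ be joined to $k$ by an arc of sign $s_1$, and $i+1$ to $l$ by an arc of sign $s_2$. Replace these arcs by $[i,i+1]$ and by a new arc of sign $s'$ that joins $k$ and $l$. Since arcs are nested or disjoint, the only possibilities are the following.

| old arcs | new arc | $s_1$ | $s_2$ | $s'$ |
|---|---|---|---|---|
| $[k,i]$ and $[i+1,l]$ | $[k,l]$ | $-\sigma$ | $-\sigma$ | $-\sigma$ |
| $[i,k]\supset[i+1,l]$ | $[l,k]$ | $\sigma$ | $-\sigma$ | $\sigma$ |
| $[k,i]\subset[l,i+1]$ | $[l,k]$ | $-\sigma$ | $\sigma$ | $\sigma$ |

In each row the result is a pattern, and $s'=s_1+s_2+\sigma$. With $z=x_k+x_l$ we obtain

$$e_ip_t(\pi)=y\,\big(z+t(s_1+s_2)\big),\qquad p_t(\hat e_i\pi)=(y+t\sigma)\big(z+t(s_1+s_2+\sigma)\big).$$

The difference is $t\sigma(y+z)+O(t^2)$, and $(\partial_i+\partial_{i+1})p(\pi)=y+z$. ∎

### Magnetic levels

We now prove (4). The matrix $\hat K=\frac12\sum_iJ_i\hat e_i$ on patterns of spin $S$ is non-negative. By the Perron–Frobenius theorem it has a nonzero eigenvector $v=\sum_\pi v_\pi\pi$ with all $v_\pi\ge0$. Call the eigenvalue $\kappa$.

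By (6), $Kp(v)=\kappa\,p(v)$. The polynomial $p(v)$ is nonzero and has non-negative coefficients, so it is not orthogonal to $\Psi_S$. Hence $E(S)=\frac14\sum_iJ_i-\kappa$.

Multiply the second identity in (6) by $J_i/2$, sum over $i$, and apply the result to $v$. This gives

$$\big(H-E(S)\big)\,d(v)=\tfrac12\sum_jm_j\,\partial_j\,p(v).\tag{8}$$

For an arc $\alpha=[a,b]$ of $\pi$ define

$$w(\pi,\alpha)=v_\pi\Big\langle\Psi_{S+1},\frac{p(\pi)}{x_a+x_b}\Big\rangle .$$

These weights are non-negative and not all zero. Taking the scalar product of (8) with $\Psi_{S+1}$, and using (5), we find the exact relation

$$\big(E(S+1)-E(S)\big)\sum_{\pi,\alpha}s(\alpha)\,w(\pi,\alpha)=\sum_{\pi,\alpha}\frac{m_a+m_b}{2}\,w(\pi,\alpha).\tag{9}$$

The right side is at least $m\sum w>0$. On the left, $E(S+1)-E(S)>0$ and $\sum s\,w\le\sum w$. This proves (4).

### Singlet levels

It remains to exclude a singlet below $E(1)$. Aizenman and Nachtergaele [5] control general correlations by connectivities in infinite volume. On a finite ring it is convenient to use the quantum Lee–Yang theorem of Suzuki and Fisher [13], in the form stated in section 1 of [14].

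Let $\tilde H$ be $H$ conjugated by $\prod_{j\ \mathrm{odd}}\sigma^y_j$. It is a real matrix in the Ising basis $|n\rangle$, $n\in\{0,1\}^N$. The theorem states that for $\tau>0$

$$\sum_{n,n'}\langle n|e^{-\tau\tilde H}|n'\rangle\prod_jz_j^{\,n_j}z_j'^{\,n'_j}\ne0\quad\text{if all }|z_j|,|z'_j|<1.\tag{10}$$

**Lemma 2.** *The first excited level of $H$ contains a state with $S\ge1$.*

*Proof.* Suppose that it contains only singlets. In the frame of $\tilde H$, choose a real orthonormal basis $F_1,\dots,F_r$ of this level, and take $\Omega$ real. All singlets have the same eigenvalue $\epsilon=\pm1$ under the global spin flip $\prod_j\sigma_j^x$. For a vector $\psi$ put

$$\psi(\theta)=\epsilon^{1/2}\sum_n\psi_n\exp\Big(\mathrm i\sum_j(n_j-\tfrac12)\theta_j\Big).$$

Then $\Omega(\theta)$ and all $F_\nu(\theta)$ are real for real $\theta$.

Let $\gamma$ be the excitation energy of the level and $\eta=e^{-\gamma\tau}$. Take $z_j=z'_j=e^{\mathrm i\theta_j}$ in (10) and expand in eigenstates. Up to a non-vanishing factor we obtain

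$$G_\eta(\theta)=\Omega(\theta)^2+\eta\sum_\nu F_\nu(\theta)^2+o(\eta),$$

with an error that is uniform on compact sets. By (10), $G_\eta$ has no zero with all $\operatorname{Im}\theta_j>0$.

Fix $j$ and give the other angles generic real values. As a function of $\theta_j$, $\Omega$ is a nonzero real combination of $\cos(\theta_j/2)$ and $\sin(\theta_j/2)$. It therefore has a simple real zero $\theta_j^0$, with slope $c\ne0$. Let $f^2$ be the value of $\sum_\nu F_\nu^2$ at this point. For $\theta_j=\theta_j^0+\sqrt\eta\,\zeta$,

$$\eta^{-1}G_\eta\to c^2\zeta^2+f^2\qquad(\eta\to0).$$

If $f\neq0$, Rouché's theorem gives an isolated zero with $\operatorname{Im}\theta_j>0$ for small $\eta$. This zero persists when the other angles receive small positive imaginary parts, which is impossible.

Hence $F_1$ vanishes at $\theta_j^0$. It is also a combination of $\cos(\theta_j/2)$ and $\sin(\theta_j/2)$, so $F_1/\Omega$ does not depend on $\theta_j$. This holds for every $j$. Therefore $F_1$ is proportional to $\Omega$, a contradiction. ∎

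The first excited energy is thus $E(1)$, and Theorem 1 follows.

## 4. Loop calculation

We return to the couplings (2), with $0<\delta<1$, and consider the Gibbs state at inverse temperature $\beta$.

**Theorem 2.** *For all $\beta$ and $N$, the staggered susceptibility per site satisfies*

$$\chi_{\rm st}=\sum_j(-1)^j\int_0^\beta\langle S^z_j(\tau)S^z_0\rangle\,d\tau\le\frac1{2\delta J}.\tag{11}$$

*If the dimers containing sites $i$ and $j$ are $r$ dimers apart on the ring, then*

$$|\langle S_i^zS_j^z\rangle|\le\frac{\lambda^r}{4(1-\lambda)}.\tag{12}$$

*Proof.* We use the loop representation of [5]. Draw a vertical time circle of length $\beta$ over each site. Place bridges on bond $i$ according to a Poisson process of rate $J_i/2$. A bridge cuts both vertical lines and joins them by two horizontal pieces, one just below the cut and one just above. Weight each configuration by $2^{\text{number of loops}}$. If $\Gamma$ is the loop through site 0 at time 0, then

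$$\langle S_j^z(\tau)S_0^z\rangle=\tfrac14(-1)^j\,\mathbb P\big((j,\tau)\in\Gamma\big).$$

Let $L_j$ be the expected length of $\Gamma$ over site $j$. Let $n_i$ be the expected number of horizontal pieces of $\Gamma$ on bond $i$. We first show that

$$n_i=\tfrac12J_i\,(L_i+L_{i+1}).\tag{13}$$

By the Mecke formula for Poisson processes, $n_i$ is computed as follows. Insert an extra bridge at time $\tau$. Multiply the change of weight by the number of its pieces that belong to the new $\Gamma$. Then take the expectation and integrate with $\frac12J_i\,d\tau$.

- If neither $(i,\tau)$ nor $(i+1,\tau)$ lies on $\Gamma$, the product is 0.
- If exactly one does, two loops merge. The weight is halved and both pieces belong to $\Gamma$, so the product is 1.
- If both do, the loop splits, because it passes neighbouring sites in opposite directions. The weight doubles and one piece belongs to $\Gamma$, so the product is 2.

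In each case the product equals the number of the two points that lie on $\Gamma$. This proves (13).

Orient $\Gamma$ upward on even sites and downward on odd sites. Each passage over a strong bond turns it clockwise by $\pi$, and each passage over a weak bond turns it anticlockwise by $\pi$. A simple closed curve on the torus has total turning 0 or $\pm2\pi$ [15]. Hence, by (13),

$$\frac m2\sum_jL_j=\sum_i(-1)^in_i\le2.\tag{14}$$

Since $\chi_{\rm st}=\frac14\sum_jL_j$, this is (11).

For (12), by symmetry we may take one of the two sites to be 0. Let $I_r$ be the union of the dimers at distance at least $r$ from the dimer $\{0,1\}$, and put $T_r=\sum_{j\in I_r}L_j$. By (14), $T_0\le4/m$.

For $r\ge1$, a non-empty $I_r$ is an interval bounded by two weak bonds. The midlines of these bonds bound a strip that does not contain site 0. Consider an excursion of $\Gamma$ into this strip, lifted to the covering strip with time in $\mathbb R$. It is a simple curve that enters and leaves horizontally. Closing it outside the strip shows that its total turning is $\pm\pi$ if it leaves on the side where it entered, and 0 otherwise.

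Suppose that the excursion has $\nu_s$ strong passages and $\nu_w$ interior weak passages. Its two end pieces each turn anticlockwise by $\pi/2$, so its clockwise turning is $\pi(\nu_s-\nu_w-1)$. Therefore $\nu_s\le\nu_w+2$.

Sum over excursions and take expectations. The sum of $n_i$ over the strong bonds in $I_r$ is then at most the sum over the weak bonds that touch $I_r$. The endpoints of these weak bonds are distinct sites of $I_{r-1}$. So (13) gives

$$J_sT_r\le J_wT_{r-1},\qquad\text{hence}\qquad T_r\le4\lambda^r/m.$$

The probability that $\Gamma$ meets $I_r$ is at most the expected number of excursions. This number is half the sum of $n_i$ over the two boundary bonds, and so it is at most $J_wT_{r-1}/4\le\lambda^r/(1-\lambda)$. This proves (12) for $r\ge1$. The case $r=0$ is trivial. ∎

## 5. Sum-rule calculation

For the upper bound we combine the operator form of the identity with the uncertainty principle, in the manner of [16]. The result is a lattice inequality analogous to the Gell-Mann–Oakes–Renner relation [17].

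**Theorem 3.** *For the couplings (2),*

$$\limsup_{N\to\infty}\Delta_T\le2J\sqrt{\delta(2+\delta)/3}.$$

*Proof.* For $\delta=1$ we have $\Delta_T=2J$, so let $\delta<1$. Take a sequence of lengths along which $\Delta_T$ tends to its upper limit $\Delta$ and all ground state correlations $C_{ij}=\langle S_i^zS_j^z\rangle$ converge. By (12) with $\beta\to\infty$, these correlations decay exponentially, uniformly in $N$. Since $\Omega$ is a singlet, $\sum_jC_{ij}=0$.

In the limit define

$$V_k=-\sum_{i\le k<j}C_{ij}.$$

It takes one value $V_s$ on strong bonds and one value $V_w$ on weak bonds. For an interval $\Lambda$ bounded by bonds $k$ and $k'$,

$$\Big\langle\Big(\sum_{j\in\Lambda}S_j^z\Big)^2\Big\rangle=-\sum_{i\in\Lambda,\ j\notin\Lambda}C_{ij}.\tag{15}$$

This quantity is bounded uniformly in $\Lambda$, and it tends to $V_k+V_{k'}$ for long intervals. If both bonds are weak we learn that $V_w\ge0$. If one is weak and one is strong, $\Lambda$ has an odd number of spins, and so $V_s+V_w\ge1/4$. Consequently

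$$V_s-V_w\le V_s+V_w\le4(V_s+V_w)^2.\tag{16}$$

Fix an even $\ell$. Below we let $N\to\infty$ first, and $O(1)$ means bounded in $\ell$. Introduce the Yangian generator and the staggered magnetization of an interval,

$$Q=\sum_{0\le i<j<\ell}(\vec S_i\times\vec S_j)^z,\qquad A=\sum_{0\le j<\ell}(-1)^jS_j^z.$$

The operator $h_i=\vec S_i\cdot\vec S_{i+1}$ commutes with $\vec S_i+\vec S_{i+1}$, and

$$[h_i,\vec S_i\times\vec S_{i+1}]=-\tfrac{\mathrm i}2(\vec S_i-\vec S_{i+1}).$$

Summing over bonds gives

$$[H,Q]=-\tfrac{\mathrm i}2\,mA+B,\qquad B=J_w\Big(-\tfrac{\mathrm i}2(S_0^z-S^z_{\ell-1})+[h_{-1}+h_{\ell-1},Q]\Big).\tag{17}$$

Each commutator in $B$ is a sum of two terms, each a bounded operator times a component of the total spin of an interval. By (15) and rotation invariance, $\|B\Omega\|=O(1)$.

For any $\phi=\sum_jf_jS_j^z$ with real $f_j$,

$$\langle[\phi,Q]\rangle=2\mathrm i\sum_{0\le i<j<\ell}(f_i-f_j)\,C_{ij}.\tag{18}$$

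Write $f_j-f_i$ as a sum of differences $f_{k+1}-f_k$. If these differences are bounded on the interval, exponential decay turns (18) into

$$\langle[\phi,Q]\rangle=2\mathrm i\sum_{k=0}^{\ell-2}(f_{k+1}-f_k)V_k+O(1).\tag{19}$$

In particular, $\langle[A,Q]\rangle=-2\mathrm i\ell(V_s-V_w)+O(1)$.

Put $q=\langle Q(H-E(0))Q\rangle=\operatorname{Re}\langle Q[H,Q]\rangle$. The vector $Q\Omega$ has spin one, so $\|Q\Omega\|^2\le q/\Delta_T\le q/m$. From (17),

$$q\le\tfrac12m\ell(V_s-V_w)+O(1)+O(\sqrt q),$$

and therefore

$$q\le\tfrac12m\ell(V_s-V_w)+O(\sqrt\ell).\tag{20}$$

Next choose $f_j=j$ for $0\le j<\ell$, and let $f$ return linearly to zero along the rest of the ring. By (19),

$$\langle[\phi,Q]\rangle=\mathrm i\ell(V_s+V_w)+O(1).\tag{21}$$

Let $-u$ be the limiting ground state energy per site. The $f$-sum rule gives

$$\langle\phi(H-E(0))\phi\rangle=-\sum_iJ_i(f_{i+1}-f_i)^2C_{i,i+1}=\tfrac13u\ell+O(1).\tag{22}$$

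The return part of $f$ contributes $O(\ell^2/N)$, which vanishes in the limit.

The vector $\phi\Omega$ also has spin one. By the Cauchy–Schwarz inequality,

$$|\langle[\phi,Q]\rangle|^2\le4\|\phi\Omega\|^2\|Q\Omega\|^2\le\frac{4q}{\Delta_T^2}\,\langle\phi(H-E(0))\phi\rangle .$$

Insert (20)–(22), let $\ell\to\infty$, and use (16):

$$\Delta^2\le\frac{2um}3\,\frac{V_s-V_w}{(V_s+V_w)^2}\le\frac83\,um.\tag{23}$$

Finally, write $H=(1-\delta)H_{\delta=0}+\delta H_{\delta=1}$. For isolated dimers, $H_{\delta=1}\ge-3JN/4$. The bound $\vec S_i\cdot(\vec S_{i-1}+\vec S_{i+1})\ge-1$ gives $H_{\delta=0}\ge-JN/2$. Hence $u\le J(2+\delta)/4$, and the theorem follows from (23). ∎

## 6. Discussion

We first compare the bounds with the numerical results. They coincide for isolated dimers, and they differ by at most a factor of two for $\delta\ge2/11$. The fit $2J\delta^{3/4}$ of [1, 2] is the geometric mean of the outer bounds in (1). Neither bound has the exponent 2/3 expected as $\delta\to0$. Their advantage over the asymptotic and numerical results is that they hold at every $\delta$, with no unknown constant and no extrapolation.

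Relation (9) shows what the lower bound leaves out. For the chain (2) it reads $\Delta_T=2\delta J/\bar s$, where $\bar s$ is the average sign of a valence bond under the weights $w$. The excess of the gap over $2\delta J$ is due entirely to valence bonds of negative sign.

For the parameters $J=452$ K and $\delta=0.048$ proposed in [1], we obtain in the thermodynamic limit

$$30\ {\rm cm}^{-1}\le\Delta_T\le114\ {\rm cm}^{-1},\qquad\Delta_Q\ge\Delta_T+30\ {\rm cm}^{-1}.$$

No singlet, and hence no line of exchange Raman scattering at zero temperature, lies below $\Delta_T$. The spin correlation length is at most $2/\ln(1/\lambda)\approx21$ lattice spacings at any temperature. Conversely, if the mode at 66 cm$^{-1}$ is the triplet gap and $J=452$ K, then $0.016<\delta<0.106$. These numbers refer to the model (2). Whether it describes NaV$_2$O$_5$, which is a quarter-filled ladder compound [18], is a separate question.

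Theorem 1 also shows that the gap survives arbitrary bond disorder, as long as each strong bond exceeds its two neighbours by a fixed amount. Strong and weak bonds in distant parts of the chain need not be ordered in size.

Our results do not decide whether a singlet is bound strictly below $2\Delta_T$, as proposed in [1] for the mode at 127 cm$^{-1}$. Nor do they cover the frustrated chain used for CuGeO$_3$, since Lemma 1 and the loop calculation require nearest-neighbour exchange.

In conclusion, the unfrustrated dimerized Heisenberg ring has a spectral gap of at least the difference of its two exchange constants, for every dimerization and every even length.
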